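# Divergence of conductance noise at the Anderson transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conductance noise caused by slow fluctuations of the potential in the Anderson model with a finite coherence time $\tau$. We prove lower and upper bounds on the normalized noise power that hold at every disorder strength. At fixed $\tau$ the noise stays bounded through the metal-insulator transition. At a critical point with the standard (Wegner) scaling of wave packets, it diverges as $\tau^{1+o(1)}$, however weak the fluctuations of the potential are. The divergence needs neither interactions nor glassy dynamics, and its exponent does not involve the multifractal spectrum.

---

Scaling theory gives a detailed picture of average transport near the Anderson transition [1], and much is known about the critical wave functions [2]. The low-frequency conductance noise is less well understood. It measures the response of a sample to small rearrangements of its disorder, and at the transition there is no small parameter with which to calculate that response.

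This paper takes up the question posed by Ghosh and Raychaudhuri [3]: does the normalized noise diverge at the transition? In Si(P,B) at 4.2 K and 300 K they found that it does not. Since a steep rise had been seen in indium oxide [4], they suggested that the answer depends on the source of the noise. Kar *et al.* [5] later went further into the insulator and controlled the measuring bias. They found signs of a divergence at low temperature and attributed it to glassy freezing of the electrons.

Existing theory covers the two sides of the transition. In a good metal the noise is described by universal conductance fluctuations (UCF) [6], as confirmed in Si [7]. In the insulator there are hopping theories [8]. At the critical point, the conductance distribution [9] and the sensitivity of eigenstates [10] have been studied by scaling arguments and numerically. One can guess a noise proportional to $\tau$ by combining a broad critical distribution with the independent coherent blocks of Ref. [6]. That guess assumes that a weak perturbation changes each block's conductance by an amount comparable to its mean. To our knowledge it has not been derived. We derive it from bounds whose only input is the *average* spreading of a wave packet.

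We use the Anderson model on a cube of $\Omega\ge 2^d$ sites in $\mathbb Z^d$ with open boundaries. The Hamiltonian $H$ has unit nearest-neighbour hopping. The site energies $V_x(t)$ are independent copies of a centred stationary Gaussian process of variance $W^2$, which the electrons follow adiabatically. For a time lag $t$, put
$$\varepsilon=\tfrac12\langle (V_x(t)-V_x(0))^2\rangle ,$$
and assume $0<\varepsilon\le W^2$. The spectrum of the process is otherwise arbitrary, and almost all of the disorder may be static.

Loss of coherence enters through a level broadening $\eta=1/\tau\le1$, as in Ref. [11]. Let $G=(H-E-i\eta)^{-1}$ and $\Lambda=\operatorname{Im}G=\eta G^\dagger G$. Let $X$ be multiplication by the coordinate $x_1$, and let $v=i[H,X]$. The Kubo-Greenwood conductivity is a constant times $F/\Omega$, where
$$F=\operatorname{Tr}(v\Lambda v\Lambda)=\eta^2\sum_{x,y}(x_1-y_1)^2|G_{xy}|^2. \tag{1}$$
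The two forms agree because $[X,G]=-iGvG$. The normalized noise power is
$$\mathcal N=\Omega\,\frac{\|F\|_t^2}{\langle F\rangle^2},\qquad \|F\|_t^2=\tfrac12\big\langle|F(V(t))-F(V(0))|^2\big\rangle . \tag{2}$$
For a $1/f$ spectrum extending to $f_{\max}\gg1/t$, one has $\mathcal N\simeq(\gamma/n)\ln(f_{\max}t)$. Here $\gamma$ is the Hooge parameter of Ref. [3] and $n$ is the carrier density.

The average spreading at energy $E$ over the time $\tau$ is described by the moments
$$M_p=\frac{\eta}{\Omega}\sum_{x,y}|x-y|^p\langle|G_{xy}|^2\rangle .$$
We define a length and two dimensionless numbers:
$$L=M_4^{1/4},\qquad g=\eta L^d,\qquad \theta=\min\{1,\ \tau\partial_\tau M_2/L^2\}.$$
Up to density-of-states factors, $L$ is the coherence length and $g$ is the Thouless conductance at that length. The number $\theta$ is positive when the packet is still spreading.

Below, $c$ and $C$ are positive constants independent of $\Omega$, $\eta$ and $\varepsilon$. In Theorems 1 and 2 they are uniform for bounded $E$ and for $W$ in a compact subset of $(0,\infty)$.

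**Theorem 1.** *At any energy and disorder for which $\theta>0$,*
$$\mathcal N\ \ge\ c\,\frac{\theta^{216+16d}}{(1+g)^4}\ \frac{\varepsilon\tau}{1+\varepsilon\tau}\ \tau . \tag{3}$$

**Theorem 2.** *At any energy and disorder, $\mathcal N\le C\varepsilon\tau^{10}$. Moreover, for every integer $\ell\ge1$ and every $p>d+4$,*
$$\|F\|_t^2\le C_p\,\Omega\left[\eta\ell^4(1+\eta\ell^d)+\eta^{-1}\ell^{d+4-p}M_p\right]. \tag{4}$$

Thus tuning the disorder or the Fermi energy at fixed $\tau$ cannot make the noise diverge.

To treat $\tau\to\infty$ we use the usual characterization of a mobility edge $E_c$. A packet there spreads with a single length proportional to $\tau^{1/d}$ [12]:
$$\tau\partial_\tau M_2\ge c\,\tau^{2/d},\qquad M_p\le C_p\,\tau^{p/d}\quad(p\ge2), \tag{5}$$
for large $\tau$ and all sufficiently large $\Omega$. The limit $\Omega\to\infty$ is always taken first. Equation (5) is supported by numerical work [12]. It is a hypothesis here, used only in the next theorem.

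**Theorem 3.** *Assume (5). For every $\kappa>0$ and all large $\tau\ge1/\varepsilon$,*
$$c\,\tau\le\mathcal N\le C_\kappa\,\tau^{1+\kappa}. \tag{6}$$
*The lower bound uses only the moments $p\le4$.*

*Suppose further that (5) holds uniformly for $|E-E_c|\le\eta^{1/2}$. Average $F$ over a Fermi window with $k_BT=O(\eta)$ and chemical potential $\mu$. Then the maximum of the resulting noise over $|\mu-E_c|\le\eta^{2/3}$ is $\tau^{1+o(1)}$.*

The range $|E-E_c|\le\eta^{1/2}$ lies within the critical region when the correlation-length exponent satisfies $\nu\ge2/d$ [13].

The main work is Theorem 1, which we prove in six steps. A sum rule ties the spreading of a packet to a two-site quantity $j_{xy}$. We show that $j_{xy}$ cannot be large unless the conductivity responds to individual site energies. Gaussian integration by parts then converts this response into noise.

*Step 1: notation and elementary bounds.* The matrix $G$ is symmetric, and $U=1+2i\eta G$ is symmetric and unitary. Put $\psi_x=Ge_x$ and $\rho_x=\Lambda_{xx}>0$. Then
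$$\eta\psi_x^\dagger\psi_y=\Lambda_{xy},\qquad \eta\sum_y|G_{xy}|^2=\rho_x,\qquad U^\dagger\psi_x=\bar\psi_x .$$

We have $G_{xx}=1/(V_x-\Sigma_x)$, where $\Sigma_x$ does not depend on $V_x$ and $\operatorname{Im}\Sigma_x>0$. The angle $\omega=\arg G_{xx}\in(0,\pi)$ therefore satisfies
$$\rho_x\,dV_x=|d\omega| . \tag{7}$$
Hence $\langle\rho_xY\rangle\le C\langle Y\rangle$ whenever $Y\ge0$ does not depend on $V_x$. In particular $\langle\rho_x\rangle\le C$ and $M_2\le CL^2$. By cubic symmetry,
$$\langle F\rangle=\Omega\eta M_2/d\le C\Omega\eta L^2 . \tag{8}$$

For a set $B$ of sites, let $n(B)=\eta\sum_{y\in B}\rho_y=\frac12\operatorname{Tr}1_B(1-\operatorname{Re}U)$. Changing one site energy changes $U$ by a rank-one matrix of norm at most 2, so it changes $n(B)$ by at most 1. Comparison with $V_x=0$ gives
$$\langle\rho_x\,n(B)\rangle\le C(1+\eta|B|). \tag{9}$$
Equations (7) and (9) are the spectral-averaging arguments of Ref. [14].

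Let $\phi_x$ and $r_x$ be the mean and standard deviation of $X$ in the normalized state $\psi_x$. Put $m_x=\phi_x-x_1$ and $R_{xy}=r_x+r_y+|\phi_x-\phi_y|$. By Jensen's inequality, $\rho_xr_x^4$ and $\rho_xm_x^4$ are each at most $\eta\sum_y|x-y|^4|G_{xy}|^2$. Therefore
$$\sum_x\langle\rho_xr_x^4\rangle+\eta\sum_{x,y}\langle|G_{xy}|^2R_{xy}^4\rangle\le C\Omega L^4 . \tag{10}$$

Define
$$h_x=\eta\,\psi_x^T(X-\phi_x)U^\dagger(X-\phi_x)\psi_x,$$
$$K_{xy}=\eta\,\psi_x^\dagger(X-\phi_x)\psi_y,\qquad j_{xy}=K_{xy}+\frac{\bar G_{xy}(\phi_y-\phi_x)}{2i}.$$
The vector $(X-\phi_x)\psi_x$ is orthogonal to $\psi_x$, and $\eta\|G\|\le1$. It follows that
$$|h_x|\le\rho_xr_x^2,\qquad |K_{xy}|^2\le(\rho_x\rho_y-\Lambda_{xy}^2)\,r_x^2,\qquad \eta\sum_y|K_{xy}|^2\le\rho_xr_x^2 . \tag{11}$$
For any real number $x_0$, the identity $U^\dagger\psi_x=\bar\psi_x$ gives
$$\eta\,\psi_x^T(X-x_0)U^\dagger(X-x_0)\psi_x=h_x+\rho_x(\phi_x-x_0)^2. \tag{12}$$
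Take $x_0=x_1$ and use $(X-x_1)\psi_x=-iGvGe_x$ and $v^T=-v$. This gives the first identity below, and differentiating (1) gives the second. With $\partial_x=\partial/\partial V_x$,
$$h_x=(Gv\Lambda vG)_{xx}-\rho_xm_x^2,\qquad \partial_xF=-2\operatorname{Im}h_x . \tag{13}$$
We seek a lower bound on the mean sensitivity
$$S=\Omega^{-1}\sum_x\langle|\operatorname{Im}h_x|\rangle .$$

*Step 2: a sum rule.* Let $J=\frac12G^\dagger vG$, so that $\operatorname{Tr}J^2=F/(4\eta^2)$. From $XG-G^\dagger X=G^\dagger([H,X]+2i\eta X)G$ we obtain
$$j=J-\frac{mG-G^\dagger m}{2i},\qquad m=\operatorname{diag}(m_x).$$
Thus $j$ is Hermitian. Since $j_{xx}=0$, we have $J_{xx}=\rho_xm_x$.

Next, $GG^\dagger=(G-G^\dagger)/(2i\eta)$ and $(GvG)_{xx}=0$ give $(GJ)_{xx}=i\rho_xm_x/(2\eta)$. Hence
$$4\eta\operatorname{Tr}(jJ)=F/\eta-2\sum_x\rho_xm_x^2 .$$
Also $\partial_\eta\Lambda=\operatorname{Re}G^2$, so (13) gives $\sum_x\operatorname{Re}h_x=\frac12\partial_\eta F-\sum_x\rho_xm_x^2$. Eliminating $m$, we find for every sample
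$$F/\eta-\partial_\eta F=4\eta\operatorname{Tr}(jJ)-2\sum_x\operatorname{Re}h_x . \tag{14}$$
The mean of the left side is $\Omega\,\tau\partial_\tau M_2/d\ge\Omega\theta L^2/d$.

We also need
$$\eta\sum_{x,y}\langle|j_{xy}|^2+|J_{xy}|^2\rangle\le C\Omega L^2,\qquad \eta\sum_{x,y}|x-y|^2\langle|J_{xy}|^2\rangle\le d\,\Omega L^4 . \tag{15}$$
The first bound follows from (8), (10) and (11). For the second, let $D_k=i[X_k,\cdot\,]$, where $X_k$ is the $k$th coordinate, and let $\|\cdot\|_q$ denote Schatten norms. Expanding $D_k^2(U^\dagger U)=0$ gives $\|D_kU\|_4^2\le\|D_k^2U\|_2$. Since $J=-iU^\dagger D_1U/(4\eta)$,
$$\|D_kJ\|_2\le\frac{\|D_kU\|_4\|D_1U\|_4+\|D_kD_1U\|_2}{4\eta}\le\Big(\sum_{x,y}|x-y|^4|G_{xy}|^2\Big)^{1/2}.$$
Squaring, summing over $k$ and averaging proves (15).

*Step 3: removal of exceptional pairs.* Fix $0<\delta\le\frac12$. Call a site $x$ *$\delta$-regular* if
$$|V_x|\le1/\delta\qquad\text{and}\qquad\rho_x\ge\delta(1+|G_{xx}|).$$
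Let $n_x=n(\{y:|y-x|\le L/\delta\})$ and $n_0=\delta^{-d-1}(1+g)$. Write
$$G_{xy}=\sqrt{\rho_x\rho_y}\,(a+ib),\qquad A_+=\sqrt{1+a^2},\qquad A_-=\sqrt{1-b^2}.$$
Here $|b|\le1$ because $\Lambda\ge0$. Call the pair $(x,y)$ *exceptional* if at least one of the following holds:

- (i) $x$ or $y$ is not $\delta$-regular, or $\max(n_x,n_y)>n_0$;
- (ii) $|a|>1/\delta$;
- (iii) $A_-<\delta$, which includes the case $x=y$.

We claim that
$$\eta\Big\langle\sum_{\rm exceptional}|j_{xy}|^2\Big\rangle\le C\delta^{1/2}\Omega L^2 . \tag{16}$$

For (i), note that $\rho_x<\delta(1+|G_{xx}|)$ forces $\rho_x<2\delta$ or $\sin\omega<2\delta$. The Gaussian density is at most $C\delta$ on $|V_x|>1/\delta$. Thus (7), (9) and Markov's inequality give
$$\big\langle\rho_x\,1(x\text{ not }\delta\text{-regular, or }n_x>n_0)\big\rangle\le C\delta . \tag{17}$$
By (11), $\eta\sum_y|j_{xy}|^2\le2\rho_xr_x^2+\eta\sum_y|G_{xy}|^2R_{xy}^2$. Cauchy-Schwarz with (10) and (17) gives the bound (16) for the conditions on $x$. The conditions on $y$ follow from $|j_{xy}|=|j_{yx}|$.

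For (ii), vary $V_x$ alone. The quantities $G_{xy}/G_{xx}$ and $G_{yy}-G_{xy}^2/G_{xx}$ stay fixed, while $G_{xx}=(e^{2i\omega}-1)/(2i\operatorname{Im}\Sigma_x)$. So $k_y=|G_{xy}|^2/\rho_x$ stays fixed, and $\rho_y$ is a constant plus a sinusoid in $2\omega$ of amplitude $k_y/2$. As $\rho_y$ is positive, $\rho_y\ge k_y\sin^2(\omega-\omega_y)$ for some $\omega_y$ independent of $V_x$.

Condition (ii) implies $\rho_y<\delta^2k_y$, which confines $\omega$ to a set of length at most $C\delta$. By (7) and $\eta\sum_yk_y=1$,
$$\eta\sum_y\langle|G_{xy}|^2\,1(|a|>1/\delta)\rangle\le C\delta .$$
On these pairs (11) gives $|j_{xy}|\le|G_{xy}|R_{xy}$. Cauchy-Schwarz with (10) applies again.

For (iii), we have $|b|\ge\frac12$, so (11) gives $|K_{xy}|\le2\delta|\Lambda_{xy}|r_x$. The identity $K_{xy}-\bar K_{yx}=(\phi_y-\phi_x)\Lambda_{xy}$ then gives $|\phi_y-\phi_x|\le2\delta(r_x+r_y)$. Hence $|j_{xy}|\le3\delta|G_{xy}|R_{xy}$, and (16) is proved.

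*Step 4: shifting one site energy.* Replace $V_y$ by $V_y+s$, and mark the changed quantities by the argument $s$. Let $\mathrm{Av}_y$ denote the average over the shifts $s=u/\rho_y$, with $u$ uniform in $[u_0,2u_0]$ and $u_0=\delta^2/100$.

If $y$ is $\delta$-regular, then $|sG_{yy}|\le1/50$ and $|s|\le\delta/50$. So $\rho_y(s)=\rho_y/|1+sG_{yy}|^2$ is within a factor 2 of $\rho_y$, and the Gaussian density changes by a bounded factor. For a given final value of $V_y$, the possible initial values lie in an interval of length $4u_0/\rho_y(s)$. The density of the shift is at most $2\rho_y(s)/u_0$. Exchanging the two integrations gives, for any function $Y\ge0$ of the potential,
$$\langle1(y\ \delta\text{-regular})\,\mathrm{Av}_yY\rangle\le C\langle Y\rangle . \tag{18}$$

The shift has rank one. With $w=s/(1+sG_{yy})$,
$$\psi_x(s)=\psi_x-wG_{xy}\psi_y,\qquad U^\dagger(s)=U^\dagger+2i\eta\bar w\,\bar\psi_y\psi_y^\dagger,\qquad \operatorname{Im}w=-\rho_y|w|^2. \tag{19}$$

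First take $y=x$. Then $\psi_x$ changes only by a scalar factor, and $K_{xx}=0$, so $h_x(s)=h_x/(1+sG_{xx})^2$. At a regular site the phase of $h_x(s)$ sweeps an arc of length comparable to $\delta^2$ at nearly constant speed. Its modulus stays within a factor 2 of $|h_x|$. Thus $\mathrm{Av}_x|\operatorname{Im}h_x|\ge c\delta^2|h_x|$, and (18) gives
$$\sum_x\langle1(x\ \delta\text{-regular})\,|h_x|\rangle\le C\delta^{-2}\Omega S. \tag{20}$$

Now take a non-exceptional pair. Equation (19) gives
$$\rho_x(s)=\rho_x-\operatorname{Im}(wG_{xy}^2),\qquad \rho_x(s)\,[\phi_x(s)-\phi_x]=-2\operatorname{Re}(wG_{xy}j_{xy}).$$
Apply (12) to the shifted sample with $x_0=\phi_x$, and write $\tilde X=X-\phi_x$:
$$h_x(s)=\eta\,\psi_x(s)^T\tilde XU^\dagger\tilde X\psi_x(s)+2i\bar w\big[\bar K_{xy}-wG_{xy}\rho_y(\phi_y-\phi_x)\big]^2-\frac{4[\operatorname{Re}(wG_{xy}j_{xy})]^2}{\rho_x(s)} . \tag{21}$$
The last relation in (19) can be written $\bar w\,[w-1/(2i\rho_y)]=-w/(2i\rho_y)$. At $w=1/(2i\rho_y)$, the bracket in the second term of (21) equals $\bar j_{xy}$. The first two terms therefore equal $2i\bar w\bar j_{xy}^{\,2}$ plus a polynomial in $w$ of degree at most two.

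Introduce the real variable $\zeta=1/u+\operatorname{Re}G_{yy}/\rho_y$, so that $w=1/[\rho_y(\zeta+i)]$. Write $j_{xy}=\sqrt{\rho_x\rho_y}\,(j_1+ij_2)$. Then
$$\frac{h_x(s)}{\rho_x}=P\Big(\frac1{\zeta+i}\Big)+\frac{2i(j_1-ij_2)^2}{\zeta-i}-\frac{4\,l(\zeta)^2}{(\zeta^2+1)\,q(\zeta)},$$
where $P$ is a polynomial of degree at most two, and
$$q(\zeta)=(\zeta-ab)^2+A_+^2A_-^2,\qquad l(\zeta)=(aj_1-bj_2)\zeta+aj_2+bj_1 .$$

Consider $\Pi(\zeta)=(\zeta+i)^2q(\zeta)\,h_x(s)/\rho_x$. Its apparent pole at $\zeta=i$ cancels, because $q(i)=(a-ib)^2$ and $l(i)=i(a-ib)(j_1-ij_2)$. So $\Pi$ is a polynomial of degree at most four.

At the zero $\zeta_*=ab+iA_+A_-$ of $q$, the unknown polynomial $P$ drops out. Substitution gives
$$\zeta_*^2+1=(bA_++iaA_-)^2,\qquad l(\zeta_*)=(bA_++iaA_-)(A_+j_1-iA_-j_2).$$
Hence, using continuity if $a=b=0$,
$$|\Pi(\zeta_*)|=4|\zeta_*+i|^2\,|A_+j_1-iA_-j_2|^2\ge4\delta^2(j_1^2+j_2^2).$$

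Our shifts move $\zeta$ over an interval $I$ of length $50\delta^{-2}$, with a Jacobian that varies by at most a factor 4. Both $I$ and $\zeta_*$ lie within $C\delta^{-2}$ of the origin. Rescale $I$ to unit length and use the equivalence of norms on polynomials of degree at most four. This bounds $|\Pi(\zeta_*)|$ by $C$ times the mean of $|\Pi|$ on $I$. Since $|\zeta+i|^2q\le C\delta^{-8}$ on $I$, we obtain
$$|j_{xy}|^2\le C\delta^{-10}\rho_y\,\mathrm{Av}_y|h_x| . \tag{22}$$

*Step 5: the mean sensitivity.* During the shifts in (22), $G_{xx}$ changes by $\rho_x(a^2+b^2)/|\zeta+i|\le\rho_x/2$ in modulus. So $x$ remains $\delta/4$-regular. Also, $n_x$ remains at most $n_0+1$. Insert these two conditions and the factor $\rho_y$ under the average in (22), and apply (18). Summing over non-exceptional pairs with $|x-y|\le L/\delta$, marked by a prime, gives
$$\eta\Big\langle{\sum}'|j_{xy}|^2\Big\rangle\le C\delta^{-10}\sum_x\big\langle 1(x\ \tfrac\delta4\text{-regular},\ n_x\le n_0+1)\,n_x|h_x|\big\rangle\le C\delta^{-13-d}(1+g)\,\Omega S. \tag{23}$$
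The last inequality uses (20) with $\delta/4$ in place of $\delta$.

Now average the sum rule (14). Split $\operatorname{Tr}(jJ)$ into three parts and apply Cauchy-Schwarz to each, using the first bound in (15). Pairs with $|x-y|>L/\delta$ are controlled by the second bound in (15), exceptional pairs by (16), and the rest by (23). For the last term of (14), use (20) at regular sites, and (10), (11) and (17) elsewhere. The result is
$$\theta L^2\le C\delta^{1/4}L^2+CL\big[\delta^{-13-d}(1+g)S\big]^{1/2}+C\delta^{-2}S .$$
Choose $\delta$ to be a small constant times $\theta^4$, so that the first term is at most $\theta L^2/2$. Then
$$S\ge c\,\theta^{54+4d}\,\frac{L^2}{1+g}. \tag{24}$$

*Step 6: from sensitivity to noise.* The pair $V(0),V(t)$ has the same law as $V^s+\sqrt\varepsilon\,\xi,\ V^s+\sqrt\varepsilon\,\xi'$. Here $V^s,\xi,\xi'$ are independent Gaussian vectors whose entries have variances $W^2-\varepsilon$, 1 and 1. Thus $\|F\|_t^2$ is the mean conditional variance of $F$ given $V^s$. Put
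$$Z_x=-\frac{\operatorname{Im}h_x}{1+\rho_x},\qquad \Psi=\sum_x\Big(\frac{\xi_xZ_x}{\sqrt\varepsilon}-\partial_xZ_x\Big).$$
At fixed $\eta$ and $\Omega$, these functions are smooth with polynomially bounded derivatives. Gaussian integration by parts [15] shows that $\Psi$ has zero conditional mean, and that
$$\langle F\Psi\rangle=\sum_x\langle Z_x\partial_xF\rangle,\qquad \langle\Psi^2\rangle=\frac1\varepsilon\sum_x\langle Z_x^2\rangle+\sum_{x,y}\langle\partial_yZ_x\,\partial_xZ_y\rangle . \tag{25}$$
By (13) and Cauchy-Schwarz,
$$\langle F\Psi\rangle=2\sum_x\Big\langle\frac{(\operatorname{Im}h_x)^2}{1+\rho_x}\Big\rangle\ge c\,\Omega S^2.$$

To bound $\langle\Psi^2\rangle$, note that $Z_x^2\le\rho_xr_x^4$. Equation (21) holds for all pairs, and its derivative at $s=0$ is
$$\partial_yh_x=-2\eta G_{xy}\,\psi_y^T\tilde XU^\dagger\tilde X\psi_x+2i\bar K_{xy}^2 .$$
Also $|\partial_y\rho_x|=|\operatorname{Im}G_{xy}^2|\le2|G_{xy}|\sqrt{\rho_x\rho_y}$. Together with (11), these give
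$$|\partial_yZ_x|\le2\sqrt{\rho_y/\rho_x}\,\big(|G_{xy}|R_{xy}^2+r_x|K_{xy}|\big).$$
The ratio $\rho_y/\rho_x$ fluctuates very strongly at criticality, but it cancels in the product $\partial_yZ_x\,\partial_xZ_y$. This is why no multifractal exponent enters. Equations (10) and (11) now yield
$$\langle\Psi^2\rangle\le C\Omega L^4(\varepsilon^{-1}+\eta^{-1}).$$
Therefore
$$\|F\|_t^2\ge\frac{\langle F\Psi\rangle^2}{\langle\Psi^2\rangle}\ge\frac{c\,\Omega S^4}{L^4(\varepsilon^{-1}+\eta^{-1})}.$$
With (8) and (24), this proves Theorem 1. ∎

*Proof of Theorem 2.* By (13), $|\partial_xF|\le C\eta^{-3}$. The Gaussian Poincaré inequality gives
$$\|F\|_t^2\le\varepsilon\sum_x\langle|\partial_xF|^2\rangle\le C\varepsilon\,\Omega\eta^{-6}. \tag{26}$$
With $z=E+i\eta$, write $v=(H-z)(GvG)(H-z)$. Take the matrix element on a bond in the first direction, where $|v_{xy}|=1$. Averaging and Cauchy-Schwarz give $\sum\langle|(GvG)_{x'y'}|^2\rangle\ge c$, where the sum runs over $|x'-x|\le1$ and $|y'-y|\le1$. Summing over bonds gives $\langle F\rangle\ge c\,\Omega\eta^2$. This proves the first assertion.

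For (4), put $\ell_k=2^k\ell$. Let $\psi_x^k$ be $\psi_x$ computed with $H$ restricted to the sites within distance $\ell_k$ of $x$. Let $\Delta_{x,k}$ be the norm of $\psi_x$ outside that ball. The resolvent identity and Markov's inequality give
$$\|\psi_x-\psi_x^k\|\le C\eta^{-1}\Delta_{x,k},\qquad \sum_x\langle\Delta_{x,k}^2\rangle\le\Omega\,\eta^{-1}\ell_k^{-p}M_p .$$
Put $F_x^k=\eta^2\|(X-x_1)\psi_x^k\|^2$, so that $F=\sum_xF_x^k$ for large $k$. Since $\|\psi_x^k\|\le1/\eta$,
$$|F_x^0|\le\ell^2(\eta\rho_x+C\Delta_{x,0}),\qquad |F_x^{k+1}-F_x^k|\le C\ell_k^2\Delta_{x,k}.$$
The differences at sites more than $2\ell_{k+1}$ apart are independent. Hence
$$\operatorname{Var}\sum_x(F_x^{k+1}-F_x^k)\le C\Omega\,\eta^{-1}\ell_k^{d+4-p}M_p .$$
Group the $F_x^0$ into cubes $B$ of side $\ell$. Each group is independent of all but a bounded number of the others, so
$$\operatorname{Var}\sum_xF_x^0\le C\ell^4\Big[\sum_B\langle n(B)^2\rangle+\ell^d\sum_x\langle\Delta_{x,0}^2\rangle\Big].$$
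By (9), $\sum_B\langle n(B)^2\rangle\le C\Omega\eta(1+\eta\ell^d)$. The standard deviations are summable over $k$ when $p>d+4$. Since $\|F\|_t^2\le\operatorname{Var}F$, this proves (4). ∎

*Proof of Theorem 3.* Under (5), $g\le C$ and $\theta\ge c$, so (3) gives the lower bound in (6).

In the eigenbasis of $H$, $F/\eta$ is a positive combination of terms $\eta/[((E_m-E)^2+\eta^2)((E_n-E)^2+\eta^2)]$. This shows that $\tau\partial_\tau M_2\le3M_2$. Thus $\langle F\rangle$ is comparable to $\Omega\eta^{1-2/d}$. Take $\ell=\lceil\tau^{1/d+\kappa/(d+4)}\rceil$ in (4), with $p$ so large that the second term is negligible. This gives the upper bound.

For the thermal average, put $Y(u)=F(E_c+\eta u)$ and $\mathcal B^2=\Omega\eta^{1-4/d}$. The function $Y$ is analytic for $|\operatorname{Im}u|<1$ and decays at infinity. For $|\operatorname{Im}u|\le\frac12$, the two factors of $G$ in (1) have broadenings $\eta(1\pm\operatorname{Im}u)$. The proofs of (4) and (26) apply with the squared norm replaced by the scalar product of the two columns. In this strip we therefore have
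$$\|Y(u)\|_t\le C_\kappa\eta^{-\kappa}\mathcal B\quad\text{for }|\operatorname{Re}u|\le\tfrac12\eta^{-1/2},\qquad \|Y(u)\|_t\le C\eta^{-4}\mathcal B\quad\text{everywhere}.$$

The thermal average $Y_T$ is the convolution of $Y$ with a probability density that has exponential tails. For $|u|\le\eta^{-1/3}$, it follows that $\|Y_T(u)\|_t\le C_\kappa\eta^{-\kappa}\mathcal B$. Since $0\le F\le C\Omega\eta^{-2}$ at all real energies, $\langle Y_T(u)\rangle$ is comparable to $\Omega\eta^{1-2/d}$ in the same range. This gives the upper bound.

For the lower bound we invert the convolution. Its Fourier multiplier is $b_T(k)=\pi\alpha k/\sinh(\pi\alpha k)$, with $\alpha=k_BT/\eta\le C$. Let $\chi$ be smooth, equal to 1 on $[-1,1]$, and zero outside $[-2,2]$. For $\lambda\ge1$, splitting the Fourier transform of $Y$ gives
$$Y=Q_0*Y_T+Q_+*Y(\cdot+i/2)+Q_-*Y(\cdot-i/2).$$
Here $\hat Q_0(k)=\chi(k/\lambda)/b_T(k)$, and $\hat Q_\pm$ are the restrictions of $[1-\chi(k/\lambda)]e^{-|k|/2}$ to the two half-lines. For every $n$, integration by parts gives
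$$|Q_0(u)|\le C_ne^{C\lambda}(1+|u|)^{-n},\qquad |Q_\pm(u)|\le C_ne^{-\lambda/2}(1+|u|)^{-n}.$$
Take $\lambda=4\kappa\ln\tau$ and $n$ large. By (6),
$$c\,\mathcal B\le\|Y(0)\|_t\le C_\kappa\eta^{-C\kappa}\max_{|u|\le\eta^{-1/3}}\|Y_T(u)\|_t+C_\kappa\eta^{\kappa}\mathcal B .$$
The last term is negligible and $\kappa$ is arbitrary, which completes the proof. ∎

We now return to the experiments. Within the model, the absence of a divergence at fixed temperature [3] and its appearance on cooling [5] correspond to two different limits (Table I). Once $\varepsilon\tau\ge1$, the bounds (6) do not depend on the strength or the spectrum of the potential fluctuations. The critical exponent is thus common to all noise sources of this class.

In Ref. [5], defect motion was judged an unlikely cause of the divergence because UCF saturates at $e^2/h$. Theorem 3 shows that independent local fluctuations do make the relative noise diverge. If $1/\tau\propto T$, the critical noise grows as $T^{-\beta}$ with $\beta=1$. The measured $\beta$ is about 0.5 in the metal, rises through the transition, and reaches 6 in the most insulating sample [5]. By the upper bound, a value well above 1 at the critical point would require another mechanism or a different law for $\tau(T)$.

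These results have limits. The model has no interactions or magnetic field, the potential noise is Gaussian, and $\tau$ is a parameter. We bound the integrated noise power and do not determine the spectral shape or the non-Gaussian statistics. The constants and the power of $\theta$ in (3) are not optimized. In a good metal, (3) is weaker than the perturbative estimate $\mathcal N\sim\tau/g$. At the transition, where that perturbation theory fails, the two bounds fix the exponent.

**Table I.** Normalized noise in three dimensions.

| Regime | $\mathcal N$ | Basis |
|---|---|---|
| Fixed $\tau$, across the transition | bounded | Theorem 2 |
| Good metal, $\tau\to\infty$ | $\sim\tau^{1/2}$ | perturbation theory [6] |
| Critical point, $\tau\to\infty$ | $\tau^{1+o(1)}$ | Theorem 3, given (5) |
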